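\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\EP}{Erd\H{o}s-P\'{o}sa}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\title{Graphs of treewidth at least five or of large pathwidth do not have the edge-\EP\ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge-\EP\ property fails for every graph of treewidth at least~$5$ and for every graph of sufficiently large pathwidth, whatever its maximum degree.
\end{abstract}

\section{Introduction}

For paths, packing and covering are in perfect balance: by Menger's theorem, the largest number of edge-disjoint paths between two vertices equals the least number of edges that meet all such paths. For other objects, an approximate balance is usually the most one can hope for. We say that a class $\cF$ of graphs has the \emph{edge-\EP\ property} if, for some function $f$ and all $k$, every graph contains either $k$ edge-disjoint members of $\cF$ or a set of at most $f(k)$ edges whose deletion leaves no member of $\cF$. Disjoint subgraphs and vertex sets give rise to the \emph{vertex-\EP\ property} in the same way. We consider the class $\cF_H$ of \emph{$H$-expansions}, the graphs that have a given graph $H$ as a minor.

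In the vertex setting, planarity of $H$ is necessary and sufficient, by a theorem of Robertson and Seymour~\cite{RS86}. In the edge setting, planarity is still necessary (see~\cite{BHJ,RT17}), but no characterisation is known. The property holds if $H$ is a cycle~\cite{BHJ19} or $K_4$~\cite{BH21}. Bruhn, Heinlein and Joos~\cite{BHJ} discovered that it fails for long ladders and for subcubic trees of pathwidth at least~$19$, and they conjectured that large treewidth, or even large pathwidth, always rules it out. Later, it was shown to fail for ladders with at least $14$ rungs~\cite{SU} and for walls of size at least $6\times4$~\cite{BSwalls}. Steck~\cite{Steck} gave a reduction to connected graphs and, under further assumptions, to $2$-connected ones.

The most general result so far is due to Bruhn and Steck~\cite{BS}: the property fails whenever $H$ is subcubic and has treewidth at least $2500$. We remove the degree condition, as they suspected to be possible, and lower the bound to~$5$.

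\begin{theo}\label{thm:tw}
If $H$ has treewidth at least $5$, then $\cF_H$ does not have the edge-\EP\ property.
\end{theo}

Building on this, we also prove the conjecture in its stronger form.

\begin{theo}\label{thm:pw}
If $H$ has pathwidth at least $210\,000$, then $\cF_H$ does not have the edge-\EP\ property.
\end{theo}

Like the earlier proofs, ours rest on the condensed wall of~\cite{BHJ}, which is called the Heinlein wall in~\cite{BS}. A second conjecture of Bruhn, Heinlein and Joos~\cite{BHJ} (see also~\cite{SU}) says that the property holds for all planar minors of such walls. This turns out to be false.

\begin{theo}\label{thm:minor}
There is a connected planar graph $H$ of treewidth~$4$ that is a minor of a Heinlein wall and for which $\cF_H$ does not have the edge-\EP\ property.
\end{theo}

We have not tried to optimise the constant in Theorem~\ref{thm:pw}. The constant in Theorem~\ref{thm:tw} is within one of the truth, since $K_4$ has treewidth~$3$. We could not decide whether $5$ may be replaced by~$4$; in particular, the case of the octahedron remains open.

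\section{Construction}

Graphs are finite and, unless stated otherwise, simple. A \emph{model} of a minor is its family of branch sets. The \emph{neighbours} of a vertex set $U$ are the vertices outside $U$ that are adjacent to $U$; they form the set $N(U)$. We write $G+K_T$ for the graph obtained from $G$ by making $T$ a clique.

The \emph{Heinlein wall} of size $r$ consists of disjoint paths $P^j=u^j_1\dots u^j_{2r}$ for $j=1,\dots,r$, further vertices $a,b,z_0,\dots,z_r$, and the edges
\[
au^j_1,\quad bu^j_{2r},\quad z_{j-1}z_j,\quad z_{j-1}u^j_{2i-1},\quad z_ju^j_{2i}\qquad(1\le i,j\le r).
\]
Its \emph{terminals} are $a$, $b$, $c=z_0$ and $d=z_r$. A \emph{linkage} consists of an $a$--$b$~path and a $c$--$d$~path that are disjoint.

\begin{lemma}[Bruhn, Heinlein and Joos~\cite{BHJ}]\label{lem:wall}
The Heinlein wall of size $r$ has pathwidth at most~$5$. Any two of its linkages share an edge, and deleting fewer than $r$ edges always leaves a linkage.
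\end{lemma}

In~\cite{BHJ,BS}, two edges of $H$ are replaced by a Heinlein wall, all other edges are multiplied, and the resulting graph is shown to be a counterexample. We use the same construction, but we apply it repeatedly, and to graphs other than $H$. Until the end of Section~\ref{sec:pw} we assume that
\[
\text{\em $\cF_H$ has the edge-\EP\ property, with function $f$.}
\]
In particular, $H$ is planar. Our aim is to bound its treewidth and pathwidth.

For a graph $G$ and $n\ge1$, define $G^{(n)}$ as follows. For every clique of $G$ with $0$, $1$ or $2$ vertices, add $n$ new vertices whose neighbourhood is that clique; then delete the edges of $G$. Observe that $G$ is a minor of $G^{(n)}$, that the map $G\mapsto G^{(n)}$ preserves the minor relation, and that
\begin{equation}\label{eq:inflate}
\tw(G^{(n)})\le\max\{\tw(G),2\},\qquad \pw(G^{(n)})\le\pw(G)+1.
\end{equation}
It therefore suffices to find graphs of small width in the class
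\[
\cK=\{G : H\text{ is a minor of }G^{(n)}\text{ for some }n\}.
\]
This class contains $H$, and it contains every graph that has a minor in $\cK$.

\begin{lemma}\label{lem:common}
Every $G\in\cK$ has a minor in $\cK$ that is also a minor of $H$.
\end{lemma}
\begin{proof}
Take a model of $H$ in $G^{(n)}$. The vertices whose branch sets avoid $V(G)$ are independent in $H$ and have degree at most~$2$. Delete them, and for each one of degree~$2$ join its two neighbours. The resulting graph is a minor of $H$ and lies in $\cK$. Restricting the remaining branch sets to $V(G)$ gives a model of it in~$G$.
\end{proof}

A \emph{junction} for $ab$ and $cd$ is a graph $D$ with a set $T=\{a,b,c,d\}$ of four terminals such that
\begin{enumerate}[(J1)]
\item every $a$--$b$~path in $D$ meets every $c$--$d$~path in $D$;
\item $\tw(D+K_T)\le4$; and
\item $\pw(D-T)\le5$.
\end{enumerate}
Apart from planarity, the next lemma is all we need from the edge-\EP\ property.

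\begin{lemma}\label{lem:replace}
Let $ab$ and $cd$ be disjoint edges of a graph $G\in\cK$. Then there is a junction $D$ for $ab$ and $cd$, meeting $G$ only in its terminals, such that $(G-ab-cd)\cup D\in\cK$.
\end{lemma}
\begin{proof}
Choose $n$ such that $H$ is a minor of $G^{(n)}$, and choose an integer $r>f(2)$. Form $F$ from $G-ab-cd$ by adding new vertices $a^*,b^*,c^*,d^*$ and the edges $aa^*,bb^*,cc^*,dd^*$. Let $Z$ be the union of $F^{(n+r)}$ and a Heinlein wall $W$ of size $r$ with terminals $a^*,b^*,c^*,d^*$.

If fewer than $r$ edges are deleted from $Z$, then a copy of $F^{(n)}$ on the same vertices of $F$ survives, and so does a linkage in $W$. Together they contain $G^{(n)}$, and hence $H$, as a minor. Thus $Z$ contains two edge-disjoint $H$-expansions. By Lemma~\ref{lem:wall}, one of them lies in $F^{(n+r)}\cup W'$ for a spanning subgraph $W'$ of $W$ without a linkage. It follows that $F\cup W'\in\cK$.

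Let $D$ consist of $W'$ and the edges $aa^*,bb^*,cc^*,dd^*$. Only (J2) needs an argument. Arrange the bags $\{a^*,b^*,d^*,z_{j-1},z_j\}$ in a path. To the $j$th of them attach the path of bags $\{b^*,z_{j-1},z_j,x,y\}$, where $xy$ runs through the edges of $a^*P^j$. The first bag of the main path contains $a^*,b^*,c^*,d^*$, and four further bags of size~$5$ exchange these vertices, one at a time, for $a,b,c,d$.
\end{proof}

\section{Treewidth results}

By~\eqref{eq:inflate}, Theorem~\ref{thm:tw} follows from the next lemma, which we prove at the end of this section.

\begin{lemma}\label{lem:twmain}
$\cK$ contains a graph of treewidth at most~$4$.
\end{lemma}

As in~\cite{BS}, we exploit that a planar graph can use a wall without a linkage only in limited ways. We will see that inserting a junction has the effect of flipping an edge in a plane cubic graph, and that such flips can be used to shrink the graph. To control what is attached along separators of size~$3$, we need to mark some triangles.

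A \emph{complex} is a graph in which some triangles are declared \emph{filled}. We view a graph as a complex without filled triangles, and notions such as paths or treewidth refer to the underlying graph. The \emph{simplices} are the empty set, the vertices, the edges and the filled triangles. For $|S|\le3$, the complex $\Gamma+S$ arises from $\Gamma$ by making $S$ a simplex. A complex $J$ is a \emph{minor} of $\Gamma$ if it has a model in $\Gamma$ such that, for every filled triangle of $J$, some filled triangle of $\Gamma$ meets the three corresponding branch sets. If the common vertices of two complexes form a simplex in both, then their union is a \emph{sum}.

By a \emph{drawing} of a complex we mean a crossing-free drawing of the graph obtained by adding, for every filled triangle, a new vertex adjacent to its three vertices. A complex is \emph{planar} if it has a drawing in the plane. Minors of planar complexes are planar. Moreover:
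\begin{equation}\label{eq:fill}
\begin{minipage}[c]{0.85\textwidth}\em
If $\Gamma$ is planar and $U$ is a connected vertex set with at most three neighbours, then $(\Gamma-U)+N(U)$ is planar.
\end{minipage}
\end{equation}
Indeed, we may contract $U$ to a vertex and route the missing edges alongside the edges at that vertex. The same works for drawings in a disc, provided that $U$ avoids the boundary.

A class of complexes is \emph{closed} if it contains all complexes of treewidth at most~$4$ and is closed under minors and sums. For a closed class $\cC$, we call a complex \emph{$\cC$-harmless} if all its planar minors lie in $\cC$.

\begin{lemma}\label{lem:sum}
A sum of two $\cC$-harmless complexes $\Gamma_1,\Gamma_2$ is $\cC$-harmless.
\end{lemma}
\begin{proof}
Otherwise, let $J\notin\cC$ be a planar minor of the sum with as few vertices as possible. Then $J$ is $3$-connected, since a smallest separator of size at most~$2$ would show that $J$ is contained in a sum of two smaller minors of $J$.

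Let $J_i$ be induced by the vertices whose branch sets meet $\Gamma_i$, and put $S=V(J_1)\cap V(J_2)$. Then $|S|\le3$, and $J_i+S$ is a minor of $\Gamma_i$. As $J$ is a minor of neither $\Gamma_i$, both $J_1-S$ and $J_2-S$ are non-empty. Each of their components has neighbourhood $S$. By~\eqref{eq:fill}, both complexes $J_i+S$ are planar, so they lie in $\cC$. Their sum contains $J$, a contradiction.
\end{proof}

In the next two lemmas, $T=\{t_1,t_2,t_3,t_4\}$, and \emph{drawn in a disc} means drawn in a closed disc whose boundary meets the drawing precisely in $t_1,t_2,t_3,t_4$, in this order. The first lemma contains the planarity argument.

\begin{lemma}\label{lem:cross}
Let $A$ be a graph drawn in a disc in which every non-empty subset of $V(A)\sm T$ has at least four neighbours. Let $D$ be a graph with $V(A)\cap V(D)=T$ and $\tw(D+K_T)\le4$ that contains a $t_1$--$t_3$~path $P_{13}$ and a $t_2$--$t_4$~path $P_{24}$ that are disjoint. If contracting these two paths turns $A\cup D$ into a planar graph, then $\tw(A\cup D)\le4$.
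\end{lemma}
\begin{proof}
Call a connected set $U\subseteq V(A)\sm T$ with exactly four neighbours \emph{bad} if $A[U\cup N(U)]+K_{N(U)}$ has treewidth at least~$5$. If no component of $A-T$ is bad, we are done by gluing tree-decompositions along $T$. So let $U$ be a minimal bad set.

By Menger's theorem, $A$ contains four disjoint $N(U)$--$T$~paths $L_1,\dots,L_4$, and these avoid $U$. Let $L_i$ join $s_i\in N(U)$ to $t_i$. The drawing shows:
\begin{equation}\label{eq:nocross}
\begin{minipage}[c]{0.85\textwidth}\em
There are no two disjoint connected subsets of $U$ of which one is adjacent to $s_1$ and $s_3$, and the other to $s_2$ and $s_4$.
\end{minipage}
\end{equation}

Let $x\in U$. Some component of $U-x$ is adjacent to all four $s_i$. Otherwise every component has exactly four neighbours and is not bad, and attaching their tree-decompositions to the bag $N(U)\cup\{x\}$ shows that $U$ is not bad. Any further component of $U-x$ would be adjacent to three of the $s_i$, contrary to~\eqref{eq:nocross}. Thus, for every $x\in U$, the set $U-x$ is connected and adjacent to all $s_i$. In particular, each $s_i$ has at least two neighbours in $U$. By~\eqref{eq:nocross} we have $|U|\ge3$, so $A[U]$ is $2$-connected.

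Let $C$ be the outer cycle of $A[U]$. All paths $L_i$ lie outside $C$. Hence $C$ contains non-trivial edge-disjoint paths $I_1,\dots,I_4$, in this cyclic order, such that $I_i$ contains all neighbours of $s_i$ in $U$ and both its ends are such neighbours.

In $A\cup D$, contract $L_1\cup P_{13}\cup L_3$ to a vertex $v$ and $L_2\cup P_{24}\cup L_4$ to a vertex $w$. The resulting graph $M$ is planar; fix a drawing of it. As $v$ and $w$ have four distinct neighbours that alternate on $C$,
\begin{equation}\label{eq:sides}
\text{\em $v$ and $w$ lie on different sides of $C$ in the drawing of $M$.}
\end{equation}

We claim that $A[U]=C$. Otherwise, let $B$ be a bridge of $C$ in $A[U]$, that is, a chord or a component of $A[U]-C$ together with its edges to $C$. In the drawing of $M$, it lies on the same side of $C$ as $v$, say. Its attachments therefore lie on a subpath of $C$ between two consecutive neighbours of $v$. Let $I$ be the shortest part of that subpath that contains all attachments. The set of inner vertices of $I$ is adjacent to at most one of the $s_i$. In the drawing of $A$, all bridges of $C$ in $A[U]$ lie inside $C$, so none of them attaches both to an inner vertex of $I$ and to $C-I$. Now delete the two ends of $I$ from $A[U]$, and take the union of the components that avoid $C-I$. This set contains the inner vertices of $I$ and all vertices of $B-C$, so it is non-empty. It has at most three neighbours in $A$, a contradiction.

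Every vertex of $C$ has degree at least~$4$ in $A$, and so it lies on two of the paths $I_i$. Thus $C$ is a $4$-cycle $x_1x_2x_3x_4$, and the neighbours of $s_i$ on $C$ are $x_{i-1}$ and $x_i$ (indices modulo~$4$). By~\eqref{eq:sides}, the component of $A-U$ that contains $L_i$ avoids $L_{i-1}$ and $L_{i+1}$. By the drawing of $A$, it then also avoids $L_{i+2}$. Its vertices other than $t_i$ thus form a set with at most the three neighbours $t_i,x_{i-1},x_i$, so there are none. A component of $A-U$ that contains no $L_i$ would have no neighbours at all. We conclude that $A$ consists only of $C$ and the edges $t_ix_{i-1}$ and $t_ix_i$.

The graph $A+t_1t_3+t_2t_4$ has the path-decomposition
\[
\{t_1,t_3,x_4,x_1\},\quad U\cup\{t_3\},\quad U\cup\{t_4\},\quad\{t_2,t_4,x_1,x_2\}.
\]
By~\eqref{eq:sides}, no component of $D$ meets both $\{t_1,t_3\}$ and $\{t_2,t_4\}$. Each component can therefore be attached to the first or the last bag, and $\tw(A\cup D)\le4$.
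\end{proof}

For a complex $A$ that contains $T$, let $A^{\bowtie}$ be obtained by adding a new vertex $z$ and the filled triangles $t_1t_4z$ and $t_2t_3z$. As far as planar minors are concerned, these two triangles can stand in for a junction.

\begin{lemma}\label{lem:bowtie}
Let $\cC$ be closed, and let $A$ be a complex drawn in a disc with $A^{\bowtie}\in\cC$. If $D$ is a junction for $t_1t_2$ and $t_3t_4$ with $V(A)\cap V(D)=T$, then $A\cup D$ is $\cC$-harmless.
\end{lemma}
\begin{proof}
Fix a model of a planar complex $J$ in $A\cup D$. Keep only the edges that lie within a branch set or correspond to an edge of $J$, and only the fillings that correspond to filled triangles of $J$. Delete the unused vertices outside $T$. Then contract edges within branch sets for as long as there is one with an end outside $T$. All hypotheses are preserved. We may thus assume that $J$ arises from $A\cup D$ by contracting some edges with both ends in $T$, which we call \emph{special}, and by deleting isolated vertices of $T$. By contracting a suitable edge at $z$, we see that
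\begin{equation}\label{eq:triple}
\text{\em $A+S$ is a minor of $A^{\bowtie}$ for every $S\subseteq T$ with $|S|\le3$.}
\end{equation}

First, assume that some special edge $e$ lies in $A$ or joins two cyclically consecutive terminals. Write $A/e$ and $D/e$ for the results of identifying its ends, and $T'$ for the set of the three remaining terminals. If $e$ lies in $A$, or if $e\in\{t_1t_4,t_2t_3\}$, then $A/e+T'$ is a minor of $A^{\bowtie}$. Since $D/e+T'$ has treewidth at most~$4$, the sum of these two complexes lies in $\cC$, and hence so does $J$. Otherwise, by symmetry, $e=t_1t_2$ is an edge of $D$. Let $u$ be the contracted vertex. By (J1), there is no $t_3$--$t_4$~path in $D/e-u$. So $(A\cup D)/e$ is contained in a sum of $A/e+ut_3+ut_4$ with two graphs of treewidth at most~$4$. Contracting $t_1zt_2$ shows that the first summand is a minor of $A^{\bowtie}$, and again $J\in\cC$.

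Second, assume that $D$ has no two disjoint paths between $\{t_1,t_4\}$ and $\{t_2,t_3\}$. If there is no such path at all, then $A\cup D$ is contained in a sum of $A+t_1t_4+t_2t_3$ with two subgraphs of $D+K_T$. Otherwise, Menger's theorem gives $D=D_1\cup D_2$ with $t_1,t_4\in V(D_1)$ and $t_2,t_3\in V(D_2)$, where $D_1$ and $D_2$ share a single vertex $y$, which lies on such a path. The graphs of $D_1+\{t_1,t_4,y\}$ and $D_2+\{t_2,t_3,y\}$ are then minors of $D+K_T$. Moreover, $A\cup D$ is contained in the sum of these two complexes with $A+\{t_1,t_4,y\}+\{t_2,t_3,y\}$, which is a minor of $A^{\bowtie}$. In both cases, $J\in\cC$.

In the remaining case, (J1) implies that $D$ contains disjoint paths $P_{13}$ from $t_1$ to $t_3$ and $P_{24}$ from $t_2$ to $t_4$. Only $t_1t_3$ and $t_2t_4$ can be special. Contracting $P_{13}$ and $P_{24}$ in $A\cup D$ therefore yields a minor of $J$, which is planar.

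Choose a minimal set $Y$ with $T\subseteq Y\subseteq V(A)$ such that every component $U$ of $A-Y$ has at most three neighbours. Let $\hat A$ arise from $A[Y]$ by making all these sets $N(U)$ simplices. In $\hat A$, every non-empty subset of $Y\sm T$ has at least four neighbours, since otherwise it could be removed from $Y$. By~\eqref{eq:fill}, the graph of $\hat A$ and $D$ satisfy the other hypotheses of Lemma~\ref{lem:cross} as well. Hence $\hat A\cup D\in\cC$.

Finally, let $U$ be a component of $A-Y$. By Menger's theorem, $\hat A$ contains $|N(U)|$ disjoint $N(U)$--$T$~paths, which we take to be induced. Together they use no edge within $N(U)$, and at most one edge within $N(U')$ for any other component $U'$. They can thus be turned into disjoint paths in $A-U$. Contracting these paths and applying~\eqref{eq:triple}, we see that $A[U\cup N(U)]+N(U)\in\cC$. As $A\cup D$ is contained in the sum of all these complexes with $\hat A\cup D$, we obtain $J\in\cC$.
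\end{proof}

It remains to choose where to insert the junctions. For a plane multigraph $Q$ of maximum degree at most~$3$, let $L(Q)$ be the complex with vertex set $E(Q)$ in which the edges at each vertex of $Q$ form a simplex. The \emph{type} of $Q$ is the pair consisting of $|E(Q)|$ and the length of a shortest face boundary. We order types lexicographically.

\begin{proof}[Proof of Lemma~\ref{lem:twmain}]
Suppose that the lemma is false. Every planar graph is a minor of a connected subcubic plane graph with at least one edge, and that graph is a minor of $L(Q)$, where $Q$ arises by subdividing each of its edges once. As $H\in\cK$ is planar, there is a least type $\tau$ such that the closed class generated by all $L(Q)$ with $Q$ of type at most $\tau$ meets $\cK$. Let $\cC$ be the closed class generated by all $L(Q)$ with $Q$ of smaller type. Then $\cC\cap\cK=\emptyset$.

Every simplex of a minor is represented by a simplex of the original complex. Hence a sum of minors of two complexes is a minor of a sum of these complexes. Consequently, there is a complex $\Gamma$ whose graph lies in $\cK$ and which is built by sums alone from members of $\cC$ and from complexes $L(Q)\notin\cC$ with $Q$ of type $\tau$. For each such $Q$, ignoring isolated vertices, we claim:
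\begin{equation}\label{eq:cubic}
\text{\em $Q$ is simple, cubic, triangle-free and $2$-connected.}
\end{equation}
Indeed, a loop, a pair of parallel edges, an edge at a vertex of degree at most~$2$, or a triangle would yield a connected set $U$ of at most three vertices that spans an edge and is left by at most three edges. Then $L(Q)$ would be contained in a sum of $L(Q/U)\in\cC$ with a complex on the edges that meet $U$. The latter has at most five vertices or is an octahedron, so it has treewidth at most~$4$. Thus $Q$ is simple, cubic and triangle-free. If it were not $2$-connected, it would have an edge cut of size at most~$1$, and $L(Q)$ would be a sum of two complexes $L(Q_i)$ with $|E(Q_i)|<|E(Q)|$. This proves~\eqref{eq:cubic}.

Let $q_1q_2q_3q_4$ be a path on the boundary of a shortest face of $Q$. Form a plane graph $Q'$ by deleting $q_1q_2$ and $q_3q_4$ and adding two vertices $x,y$ with the edges
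\[
t_1=q_1x,\quad t_2=q_2y,\quad t_3=q_3y,\quad t_4=q_4x,\quad z=xy.
\]
Let $A$ be the union of those filled triangles of $L(Q')$ that belong to vertices of $Q$. Then $A$ is drawn in a disc, namely the complement on the sphere of a neighbourhood of $xy$, and $A^{\bowtie}=L(Q')$. Contracting the triangle $yq_2q_3$ in $Q'$ gives a plane graph $Q''$ with as many edges as $Q$ but with a shorter face. As $L(Q')$ is contained in a sum of $L(Q'')$ and an octahedron, we have $A^{\bowtie}\in\cC$.

Contracting the two new edges of $A+t_1t_2+t_3t_4$ gives $L(Q)$. In $\Gamma$, replace the summand $L(Q)$ by $A+t_1t_2+t_3t_4$. Every part of $\Gamma$ that was glued to this summand was glued within the triangle of some vertex of $Q$, and we glue it to the corresponding triangle of $A$. The new complex has $\Gamma$ as a minor, so its graph lies in $\cK$. By Lemma~\ref{lem:replace}, this remains true when we replace $t_1t_2$ and $t_3t_4$ by a suitable junction $D$. The summand has now become $A\cup D$, which is $\cC$-harmless by Lemma~\ref{lem:bowtie}.

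We treat all summands outside $\cC$ in this way, one after the other. By Lemma~\ref{lem:sum}, the final complex is $\cC$-harmless. Its graph lies in $\cK$, so by Lemma~\ref{lem:common} it has a planar minor in $\cK$. This minor lies in $\cC\cap\cK$, a contradiction.
\end{proof}

\section{Pathwidth results}\label{sec:pw}

We now know that $\tw(H)\le4$. With Lemma~\ref{lem:common}, it follows that
\begin{equation}\label{eq:four}
\text{\em every graph in $\cK$ has a minor in $\cK$ of treewidth at most $4$.}
\end{equation}
Put $\ell=16\,000$. By~\eqref{eq:inflate}, Theorem~\ref{thm:pw} is a consequence of the following lemma.

\begin{lemma}\label{lem:pwmain}
$\cK$ contains a graph of pathwidth at most $13\ell$.
\end{lemma}

Planarity is of no help here, as $H$ might be a tree. Instead, we cut a large bag of a path-decomposition in two, and use junctions to make the connections between the halves cross the paths that run past the bag. Afterwards, either the halves can be placed in different bags, or some connected subgraph touches many of these paths. By~\eqref{eq:four}, the second outcome is rare.

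A \emph{strip} is a triple $\Sigma=(G,X,Y)$, where $G$ is a graph and $X,Y\subseteq V(G)$ have size at most $\ell$. Its \emph{terminals} are the vertices in $X\cup Y$, and its \emph{interior} is $G-(X\cup Y)$. We regard a graph as a strip without terminals. A \emph{division} of $\Sigma$ is a path-decomposition $(V_1,\dots,V_n)$ of $G$ with $X\subseteq V_1$ and $Y\subseteq V_n$ in which the sets $Z_i=V_i\cap V_{i+1}$ have size at most $\ell$. Its \emph{parts} are the strips $(G[V_i],Z_{i-1},Z_i)$, where $Z_0=X$ and $Z_n=Y$. Dividing a part further gives another division of $\Sigma$.

A subgraph \emph{touches} a vertex if it contains the vertex or one of its neighbours. A strip is \emph{wide} if some component of $G-(X\cap Y)$ touches at least $\ell/4$ terminals, and \emph{narrow} otherwise. It is \emph{connected} if $G-(X\cap Y)$ has at most one component.

We measure size in two ways. For a graph $F$, let $\alpha(F)$ be the least number of vertices whose deletion leaves pathwidth at most $\ell$, and let $\beta(F)$ be the least number whose deletion leaves pathwidth at most $7\ell$. The \emph{weights} $\alpha(\Sigma)$ and $\beta(\Sigma)$ of a strip are those of its interior. No part of a division of $\Sigma$ has larger weights than $\Sigma$.

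A strip $(G',X',Y')$ is a \emph{trace} of $(G,X,Y)$ if $G'$ has a model in $G+K_X+K_Y$ such that $X'$ is the set of vertices whose branch sets meet $X$, and $Y'$ is the set of those whose branch sets meet $Y$. A trace of a trace is a trace. The interior of a trace is a minor of the original interior, so taking traces does not increase the weights. If a graph has a division, then each of its minors has a division whose parts are traces of the given ones: replace every bag by the set of vertices whose branch sets meet it.

We start with some ways of dividing a strip that need no junctions.

\begin{lemma}\label{lem:divide}
Let $\Sigma=(G,X,Y)$ be a strip with $\tw(G)\le4$.
\begin{enumerate}[\rm (i)]
\item $G$ has a separation $(A,B)$ of order at most $30$ such that each of the subgraphs of the interior induced by $A\sm B$ and by $B\sm A$ has weights $\alpha\le\frac34\alpha(\Sigma)$ and $\beta\le\frac34\beta(\Sigma)$.
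\item If $|X|,|Y|\le j\le\ell-30$, then $\Sigma$ has a division into two parts with terminal sets of size at most $j+30$ and with $\beta\le\frac34\beta(\Sigma)$.
\item If $\Sigma$ is narrow, then it has a division into narrow connected strips.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $S_1$ and $S_2$ be deletion sets that attain the two weights. By the usual greedy argument in a tree-decomposition, three bags suffice to leave at most $|S_i|/4$ vertices of $S_i$ in each component. Delete such bags for both $i$, that is, at most $30$ vertices. Let $C_1,\dots,C_m$ be the components, and consider the polytope of all $x\in[0,1]^m$ with $\sum_j(x_j-\frac12)|S_i\cap C_j|=0$ for $i=1,2$. At a vertex of this polytope at most two coordinates are fractional. Rounding them to a nearest integer changes the $i$th sum by at most $|S_i|/4$. This distributes the components over two sides, each with at most $\frac34|S_i|$ vertices of $S_i$.

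(ii) For a separation $(A,B)$ with separator $S$, consider the path-decompositions $(A\cup X,B\cup Y)$ and $(B\cup X,A\cup Y)$. In the first, the two bags share $|S|+|X\sm A|+|Y\sm B|$ vertices, and symmetrically in the second. So in one of them the bags share at most
\begin{equation}\label{eq:average}
|S|+\tfrac12\bigl(|X\sm S|+|Y\sm S|\bigr)
\end{equation}
vertices. Apply this to the separation from~(i).

(iii) If $\Sigma$ is not connected, choose a separation $(A,B)$ with separator $S=X\cap Y$ and $A,B\ne S$. Then~\eqref{eq:average} is at most $\ell$, so we get a division into two parts. All their terminals lie in $X\cup Y$. The vertices that do not belong to both terminal sets lie in $A\sm S$ for one part, and in $B\sm S$ for the other. Hence both parts are narrow, and we conclude by induction on $|V(G)\sm(X\cap Y)|$.
\end{proof}

The next lemma reduces the weights without enlarging the terminal sets beyond~$\ell$.

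\begin{lemma}\label{lem:weave}
Let $\Sigma$ be a narrow connected part, of treewidth at most~$4$, in a division of a graph $G\in\cK$. Then some graph in $\cK$ has a division with the same parts, up to isomorphism, except that $\Sigma$ is replaced by a strip $\Sigma^*$ such that
\begin{enumerate}[\rm (i)]
\item $\beta(\Sigma^*)\le\beta(\Sigma)+\ell$; and
\item every narrow trace of $\Sigma^*$ has a division whose parts have weights $\alpha\le\frac34\alpha(\Sigma)+\ell$ and $\beta\le\frac34\beta(\Sigma)+\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Sigma=(G[V],X,Y)$. Let $N$ be the set of terminals touched by $G[V]-(X\cap Y)$, so that $|N|<\ell/4$. The other terminals form a set $I\subseteq X\cap Y$, and all their neighbours in $V$ lie in $X\cap Y$. Take a separation as in Lemma~\ref{lem:divide}(i), remove $I$, and add $N$ to both sides. We obtain a separation $(A,B)$ of $G[V\sm I]$ whose separator $S$ contains $N$ and has size at most $\ell/4+30$.

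Build a new graph as the union of the following:
\begin{itemize}
\item the subgraph of $G$ induced by the bags before $V$, with each $u\in I$ renamed $u^-$;
\item the subgraph induced by the bags after $V$, with each $u\in I$ renamed $u^+$;
\item $G[A]$, and $G[B]$ with each $s\in S$ renamed $s'$;
\item a long new path from $u^-$ to $u^+$ for each $u\in I$, called a \emph{track}, and a long new path from $s$ to $s'$ for each $s\in S$, called a \emph{link}.
\end{itemize}
Denote the renamed sets by $I^-,I^+,S'$ and $B'$. Contracting the tracks and links gives back $G$, so the new graph lies in $\cK$.

Draw the tracks horizontally and the links vertically across a rectangle, so that each track crosses each link once. We arrange that each edge is crossed at most once, and that the crossed edges are pairwise disjoint and avoid the ends of the paths. Using Lemma~\ref{lem:replace}, replace the pairs of crossing edges by junctions, one pair at a time. This gives a graph in $\cK$, in which the tracks and links have turned into a subgraph $R$. Let $\Sigma^*$ be the strip induced by $A\cup B'\cup V(R)$, with terminal sets $X^*=(X\sm I)\cup I^-$ and $Y^*=(Y\sm I)\cup I^+$. It takes the place of $\Sigma$ in the division.

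Every junction is joined to the rest of $R$ by four edges, one at each terminal. By (J1), disjoint passages through it can be drawn without a crossing. As a curve from the top to the bottom of a rectangle meets every curve from left to right, we obtain:
\begin{equation}\label{eq:grating}
\text{\em In $R$, every $S$--$S'$~path meets every $I^-$--$I^+$~path.}
\end{equation}

Sweeping through $R$ track by track, while keeping one vertex on each link, shows with (J3) that $\pw(R)\le|S|+20\le\ell$. Deleting the at most $\ell$ vertices of $S\cup S'$ from the interior of $\Sigma^*$ leaves the disjoint union of $G[A\sm S]$, $G[B\sm S]$ and a subgraph of $R$. This proves~(i).

For~(ii), let $(G',X',Y')$ be a narrow trace of $\Sigma^*$, and fix a corresponding model. By the same deletion, it suffices to find a division with the following property:
\begin{equation}\label{eq:goal}
\begin{minipage}[c]{0.85\textwidth}\em
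In each part, the branch sets of the interior vertices all avoid $A\sm S$ or all avoid $B\sm S$.
\end{minipage}
\end{equation}
Put $U=X'\cap Y'$; we may assume that $U\ne V(G')$. Let $F$ be the following subgraph of $\Sigma^*$. Its vertices are those in the branch sets of $G'-U$. Its edges are those that lie within such a branch set or join the branch sets of two adjacent vertices, except that we omit all edges within $X^*$ and all edges within $Y^*$. Let $F_1,\dots,F_n$ be the components of $F$, and let $C_j$ be the set of vertices of $G'$ whose branch sets meet $F_j$. Each $C_j$ is connected in $G'-U$.

First, assume that no $F_j$ meets both $A$ and $B'$. Put $x_j=|V(F_j)\cap X^*|$ and $y_j=|V(F_j)\cap Y^*|$, and number the components so that those with $y_j\le x_j$ come first. Define
\[
V_j=U\cup C_j\cup\bigcup_{i<j}(Y'\cap C_i)\cup\bigcup_{i>j}(X'\cap C_i).
\]
An interior vertex of $G'$ lies in only one $C_j$, and every edge of $G'-U$ lies within $X'$, within $Y'$ or within some $C_j$. So $(V_1,\dots,V_n)$ is a path-decomposition of $G'$ with $X'\subseteq V_1$ and $Y'\subseteq V_n$. For $v\in X'\sm U$, every component that the branch set of $v$ induces in $F$ meets $X^*$. Thus $|X'\cap C_i|\le x_i$, and similarly $|Y'\cap C_i|\le y_i$. By our numbering,
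\[
|V_j\cap V_{j+1}|\le|U|+\sum_{i\le j}y_i+\sum_{i>j}x_i\le|U|+\max\Bigl\{\sum_ix_i,\sum_iy_i\Bigr\}\le\ell.
\]
The last inequality holds because the branch set of each vertex in $U$ meets both $X^*$ and $Y^*$ and avoids $F$. The interior vertices of the $j$th part have their branch sets in $F_j$, which gives~\eqref{eq:goal}.

Second, assume that $F_1$, say, meets both $A$ and $B'$. Then $F_1$ contains an $S$--$S'$~path of $R$. Let $C$ be the component of $G'-U$ that contains $C_1$. Let $Z$ consist of the terminals of $G'$ touched by $C$ and of the vertices whose branch sets meet $S\cup S'$. Since the trace is narrow, $|Z|\le\ell/4+2|S|\le\ell$.

Suppose that $G'-Z$ contains an $X'$--$Y'$~path $P$. The union of its branch sets contains an $X^*$--$Y^*$~path with no edge within $X^*$ or within $Y^*$. This path avoids $S\cup S'$, so it is an $I^-$--$I^+$~path in $R$. By~\eqref{eq:grating} it meets $F_1$, and so $P$ meets $C$. Following $P$ from there up to the first terminal, we find a vertex of $Z$ on $P$, which is impossible.

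Thus no component of $G'-Z$ meets both $X'$ and $Y'$. Moreover, the branch sets of each component lie all in $A\sm S$, all in $B\sm S$, or all outside these two sets. Let $V_1$ consist of $Z$ and the components that meet $X'$ or have their branch sets in $A\sm S$. Let $V_2$ consist of $Z$ and the other components. Then $(V_1,V_2)$ is a division that satisfies~\eqref{eq:goal}.
\end{proof}

Lemma~\ref{lem:weave} says nothing about wide parts. These cannot occur often without a smaller separator nearby.

\begin{lemma}\label{lem:wide}
Let $(V_1,\dots,V_n)$ be a division of a strip $(G,X,Y)$ with $\tw(G)\le4$. If $250$ of its parts are wide, then $G$ has a separation $(A,B)$ of order less than $15\,000$ with $X\subseteq A$ and $Y\subseteq B$.
\end{lemma}
\begin{proof}
Otherwise, Menger's theorem yields $15\,000$ disjoint $X$--$Y$~paths. In each of $250$ wide parts, pick a component that witnesses its wideness. This component touches at least $2000$ vertices of one of the two terminal sets of the part. That set has at most $16\,000$ vertices and meets every path, so the component touches at least $1000$ paths. The bipartite graph that records which components touch which paths thus has $15\,250$ vertices and at least $250\,000$ edges.

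A vertex of $G$ belongs to both terminal sets of every part that contains it, except possibly the first and the last such part. It therefore lies in at most two of the components, and on at most one path. Replacing each vertex by these objects in a tree-decomposition of $G$ shows that the bipartite graph has treewidth at most~$14$. But then it has at most $14\cdot15\,250<250\,000$ edges.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:pw}.

\begin{proof}[Proof of Lemma~\ref{lem:pwmain}]
Let $t\ge4\ell$ be the least integer such that some graph in $\cK$ has a division in which all parts have $\beta\le t$. It suffices to show that $t=4\ell$. Indeed, the interior of each part then has pathwidth at most $11\ell$, and adding the terminals to all bags and concatenating gives a path-decomposition of width at most $13\ell$.

For an integer $m\ge0$, call a strip \emph{$m$-light} if it has $\alpha\le m$ and $\beta\le t$. Call it \emph{$m$-prepared} if it has $\beta\le2t$ and each of its narrow traces has a division into $m$-light strips. Its \emph{rank} is the least number of the form $2m$, where it is $m$-light, or $2m+1$, where it is $m$-prepared. Passing to a trace does not increase the rank.

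Consider all divisions of graphs in $\cK$ in which every part has a rank; by the choice of $t$, there is one. List the ranks of each in non-increasing order, and choose a division, of a graph $G$ say, whose list is lexicographically least. This is possible because finite non-increasing sequences of non-negative integers are well-ordered. Note that a list becomes smaller if one entry is replaced by finitely many smaller ones. By~\eqref{eq:four}, we may assume that $\tw(G)\le4$. We claim:
\begin{equation}\label{eq:narrow}
\text{\em Every narrow part has $\alpha\le4\ell$.}
\end{equation}
A narrow part of rank $2m+1$ could be divided into parts of rank at most $2m$. So consider a narrow part of rank $2m$ with $m>4\ell$. By Lemma~\ref{lem:divide}(iii), we can divide it into narrow connected $m$-light strips. Apply Lemma~\ref{lem:weave} to each of them in turn. As $\frac34t+\ell\le t$ and $t+\ell\le2t$, the new parts are $m'$-prepared for $m'=\lfloor\frac34m\rfloor+\ell<m$. Their ranks are less than $2m$, contrary to our choice. This proves~\eqref{eq:narrow}.

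Cut the sequence of parts into consecutive groups with exactly $250$ wide parts each, followed by a last, possibly empty, group with fewer. Split each of the full groups along the separation provided by Lemma~\ref{lem:wide}, and merge what lies between consecutive separators, and likewise what lies before the first and after the last. We obtain a new division of $G$ whose terminal sets have size less than $15\,000$, and each of whose parts is contained in the union of at most two consecutive groups.

Let us bound $\beta$ for such a union. It contains at most $500$ wide parts. From each of these, delete the terminals and at most $2t$ further vertices so that the rest of its interior has pathwidth at most $7\ell$. These remainders are then unions of components. All other remaining vertices lie only in narrow parts. By~\eqref{eq:narrow}, the interior of a narrow part has pathwidth at most $5\ell$. Adding terminals and concatenating, we see that these other vertices also induce a graph of pathwidth at most $7\ell$. Hence every part of the new division has
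\[
\beta\le500(2\ell+2t)\le1250\,t.
\]

Finally, apply Lemma~\ref{lem:divide}(ii) to all parts, $33$ times in succession. This is possible since $15\,000+33\cdot30\le\ell$. We arrive at a division of $G$ in which every part has $\beta\le(\frac34)^{33}\cdot1250\,t<t/2$. By the minimality of $t$, it follows that $t=4\ell$.
\end{proof}

\section{Minors of the Heinlein wall}

For the last theorem, we modify the wall by giving each path $P^j$ its own target in place of the common terminal $b$.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $O$ be the octahedron, which is $4$-connected and has treewidth~$4$, and let $a,a'$ be non-adjacent vertices of $O$. Form $H$ by adding two disjoint triangles, one joined by an edge to $a$ and the other to $a'$.

In the Heinlein wall of size~$4$, the cycle formed by $P^2$, $P^4$ and the terminals $a,b$ yields, together with $z_1$ and $z_2$, a model of $O$ in which $z_1,z_2$ represent non-adjacent vertices. The cycles $z_0u^1_1u^1_2u^1_3$ and $z_3u^3_2u^3_3u^3_4$ and the edges $z_0z_1$ and $z_2z_3$ extend it to a model of $H$.

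Now let $r\ge2$, and let $acd$ be a triangle of $O$. Delete from $H$ the edge $cd$ and the added triangle at $a$, and replace each remaining edge by $r$ internally disjoint paths of length~$2$. Take a Heinlein wall of size $r$, delete its terminal $b$, and identify its other terminals with $a,c,d$. For every $j$, join $u^j_{2r}$ by an edge to a new triangle $\Delta_j$. Call the resulting graph $Z$.

Delete fewer than $r$ edges from $Z$. Then, for some $j$, the triangle $\Delta_j$, the path from $a$ along $P^j$ to $\Delta_j$, and the edge $z_{j-1}z_j$ are all intact. For each $i\ne j$, one of the $r$ edge-disjoint $z_{i-1}$--$z_i$~paths through $P^i$ survives, and so does one path for each multiplied edge. Thus an $H$-expansion remains.

On the other hand, consider any model of $H$ in $Z$. The graph $Z$ has a tree-decomposition in which one bag is $V(O)$, all others have size at most~$4$, and adjacent bags share at most three vertices. For the wall, use the bags $\{a,d,z_{j-1},z_j\}$, and $\{z_{j-1},z_j,x,y\}$ for the edges $xy$ of $aP^j$. As $O$ is $4$-connected, the subtrees that belong to the six branch sets of the octahedron meet pairwise. So some bag meets all six, and each of them contains exactly one vertex of $V(O)$.

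The neighbours of each component of $Z-V(O)$ form a clique of $O$. Two of the six branch sets are therefore adjacent precisely if their vertices in $V(O)$ are adjacent in $O$. In particular, the branch sets containing $c$ and $d$ together contain a $c$--$d$~path $P$. It avoids the rest of $V(O)$, so it passes through all of $z_0,\dots,z_r$.

Only $a,c,d,a'$ are adjacent to components of $Z-V(O)$ that contain a cycle, and $a,a'$ is the only non-adjacent pair among them. Hence one of the two added triangles of $H$ is attached to the branch set containing $a$. The model thus contains a cycle in $Z-V(O)$ and a path from $a$ to that cycle, both avoiding $P$ and $V(O)\sm\{a\}$. This cycle is some $\Delta_j$, and the path contains $P^j$. Consequently, $P$ uses the edge $z_{j-1}z_j$.

Every $c$--$d$~path in $Z$ that avoids the rest of $V(O)$ contains $z_{j-1}z_j$ or an edge of $P^j$. Since every $H$-expansion contains such a path, $Z$ has no two edge-disjoint $H$-expansions. As $r$ was arbitrary, the theorem follows.
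\end{proof}

\end{document}
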